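\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calU{\mathcal{U}}
\newcommand\calV{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Reflecting span zero needs no ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barto\v{s}ov\'a, Hart, Hoehn and
van der Steeg that a continuum and its metric quotient by a countable
elementary substructure agree on chainability and on every kind of span zero.
Compactness of the hyperspace replaces Shelah's ultrapower theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Lelek defined the span of a metric continuum, proved that it vanishes for
chainable continua~\cite{L1}, and later asked about the converse~\cite{L2}.
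Both properties make sense for any Hausdorff continuum~$X$.
Barto\v{s}ov\'a, Hart, Hoehn and van der Steeg~\cite{BHHS} proved that each of
them holds for~$X$ exactly when it holds for the metrizable quotient~$wL$
determined by a countable elementary substructure.
So every counterexample to the converse has a metrizable counterexample among
its quotients.
Hoehn~\cite{Hoehn} has since found a counterexample in the plane; his example
does not yield the reflection theorem and plays no part below.

Our aim is to simplify the proof of that theorem.
Three of its four implications are short and go back to van der Steeg's
thesis~\cite{vdS}.
The difficult one says that span zero passes from~$X$ to~$wL$.
The only proof we know of that covers all kinds of span is the one
in~\cite{BHHS}.
It lifts a continuum from $wL\times wL$ to $X\times X$ by applying a refined
form of Shelah's ultrapower theorem~\cite{Shelah} to a lattice with three
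extra operations, and it then tracks the projections of that continuum through
two ultracopowers.

We take the full preimage instead.
It need not be connected, but it automatically satisfies the same condition on
projections.
If $X$ has span zero then the closed sets that satisfy this condition and avoid
a given open neighbourhood of the diagonal form a compact family of
disconnected sets.
Finitely many open sets then suffice to disconnect them all, and by
elementarity these can be chosen to come from~$wL$.

The closest earlier argument is in \cite[Subsection~3.2]{BHHS}, where
surjective span and surjective semispan are handled by reflecting a finite
partition of a closed subset of~$X\times X$.
We keep the idea of reflecting a finite witness, but find the witness by
compactness of the hyperspace.
Hyperspaces were combined with this quotient before by
Stadnicki~\cite{Stadnicki}, who showed, with applications to dimension, that it
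commutes with forming the space of subcontinua.
Describing the quotient by continuous functions and cozero sets is an idea of
Bandlow~\cite{Bandlow}; see also Eisworth~\cite{Eisworth}.

Section~\ref{sec.prelim} collects the definitions and the compactness argument,
and Section~\ref{sec.reflect} proves all four implications.
Section~\ref{sec.remarks}, which the proof does not need, answers the two
questions that close~\cite{BHHS}.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Chainability and span}
\label{subsec.span}

Continua are non-empty, compact, connected and Hausdorff.
A \emph{chain cover} is an open cover $\langle V_i:i<n\rangle$ in which $V_i$
meets~$V_j$ exactly when $|i-j|\le1$.
A continuum is \emph{chainable} if each of its open covers is refined by a
chain cover.

For a set~$S$ let $\pi_1,\pi_2:S\times S\to S$ be the projections and let
$\tau(x,y)=(y,x)$.
Each kind of span comes with a condition on subsets $A$ of~$S\times S$:
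\begin{itemize}
\item span: $\pi_1[A]=\pi_2[A]$;
\item semispan: $\pi_1[A]\subseteq\pi_2[A]$;
\item symmetric span: $\tau[A]=A$.
\end{itemize}
The three \emph{surjective} kinds ask in addition that $\pi_2[A]=S$.
We fix one of these six kinds throughout, and call $A$ \emph{admissible} if it
is non-empty and satisfies the condition for that kind.
A continuum~$S$ has \emph{span zero} if every admissible subcontinuum of
$S\times S$ meets the diagonal.

For a family $\calU$ of subsets of~$S$ we write
$$
D(\calU)=(S\times S)\setminus\bigcup\{U\times U:U\in\calU\}.
$$
Two observations will be used repeatedly.
\begin{itemize}
\item[(a)] Let $\calB$ be a base for a compact space~$S$.
  A closed subset of $S\times S$ misses the diagonal if and only if it lies in
  $D(\calU)$ for some finite cover $\calU\subseteq\calB$ of~$S$.
\item[(b)] Let $q:S\to S'$ be onto and let $Q=q\times q$.
  Images and preimages under~$Q$ of admissible sets are admissible.
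\end{itemize}
For the non-trivial half of~(a), note that the $U\in\calB$ whose squares miss
the closed set cover~$S$.
For~(b), note that $Q$ commutes with~$\tau$, that
$\pi_i\bigl[Q[A]\bigr]=q\bigl[\pi_i[A]\bigr]$ and, because $q$ is onto, that
$\pi_i\bigl[Q^{-1}[B]\bigr]=q^{-1}\bigl[\pi_i[B]\bigr]$.

\subsection{Wallman representation}

Let $2^X$ be the lattice of closed subsets of a compact Hausdorff space~$X$,
and let $L$ be a sublattice that contains $\emptyset$ and~$X$.
Its Wallman space~$wL$ consists of the ultrafilters on~$L$, and the sets
$\{p\in wL:F\notin p\}$, for $F\in L$, form a base for its open sets.
The lattice $L$ is \emph{normal} if for disjoint $F,G\in L$ there are
$F',G'\in L$ with $F\cap F'=G\cap G'=\emptyset$ and $F'\cup G'=X$.

We use the following standard facts, see~\cite{Wallman,Aarts}.
If $L$ is normal then $wL$ is compact Hausdorff, for each $x\in X$ exactly one
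ultrafilter~$q(x)$ contains $\{F\in L:x\in F\}$, and the map $q:X\to wL$ is
continuous and onto.

\subsection{Elementarity}

As usual $H(\theta)$ is the collection of sets whose transitive closure has
size less than~$\theta$.
Given a space~$X$, we take the regular cardinal~$\theta$ so large that
$H(\theta)$ contains all the objects built from~$X$ below.
By the L\"owenheim--Skolem theorem $X$, with its topology, belongs to a
countable elementary substructure~$M$ of~$H(\theta)$.

\emph{Elementarity} refers to this principle: an existential statement with
parameters in~$M$ that is true in~$H(\theta)$ has a witness in~$M$.
It follows that $M$ contains the rationals and everything definable
in~$H(\theta)$ from members of~$M$, and that a finite set is an element of~$M$
if and only if it is a subset of~$M$.

\subsection{Hyperspaces}

For a compact Hausdorff space~$T$ let $\exp T$ be the set of its non-empty
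closed subsets.
It carries the Vietoris topology, generated by the sets $\{A:A\subseteq O\}$
and $\{A:A\cap O\neq\emptyset\}$ with $O$ open.
The facts in the next lemma are classical, see~\cite{Michael}; we include
their proofs.

\begin{lemma}\label{lemma.closed}
The space $\exp T$ is compact.
If $S$ is compact Hausdorff and $D\subseteq S\times S$ is closed then the
closed admissible subsets of~$D$ form a closed subset of $\exp(S\times S)$.
\end{lemma}

\begin{proof}
By Alexander's subbase lemma it is enough to consider a cover of $\exp T$ by
sets $\{A:A\cap U_i\neq\emptyset\}$ and $\{A:A\subseteq V_j\}$.
If the $U_i$ cover~$T$ then finitely many do, and every $A$ meets one of these.
Otherwise $T\setminus\bigcup_iU_i$ belongs to $\exp T$ and so lies in
some~$V_j$.
Then finitely many~$U_i$ cover $T\setminus V_j$, and every $A$ meets one of
these or lies in~$V_j$.

A continuous map~$g$ between compact Hausdorff spaces induces a continuous map
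$A\mapsto g[A]$, because $g[A]$ lies in (meets) $O$ exactly when $A$ lies in
(meets)~$g^{-1}[O]$.
Also, inclusion is a closed relation: if $x\in A\setminus B$, take disjoint
open sets $U\ni x$ and $V\supseteq B$; no set that meets~$U$ is contained in a
subset of~$V$.
Finally, `$A$~is an admissible subset of~$D$' is a conjunction of inclusions
among $A$, $\tau[A]$, $\pi_1[A]$, $\pi_2[A]$ and the fixed sets $S$ and~$D$.
\end{proof}

Let $\calV$ be a family of subsets of~$S$.
We say that $\calV$ \emph{splits} $A\subseteq S\times S$ if there are disjoint
sets $G$ and~$H$, each a union of rectangles $V\times V'$ with $V,V'\in\calV$,
such that $A\subseteq G\cup H$ and $A$ meets both $G$ and~$H$.
A set that is split by a family of open sets is, of course, disconnected.

\begin{lemma}\label{lemma.split}
Let $\calB$ be a base for a compact Hausdorff space~$S$, and let $\calA$ be a
closed subset of $\exp(S\times S)$ without connected members.
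Then one finite subfamily of~$\calB$ splits every member of~$\calA$.
\end{lemma}

\begin{proof}
For finite $\calV\subseteq\calB$ the set
$O(\calV)=\{A:\calV\text{ splits }A\}$ is open in $\exp(S\times S)$, by the
definition of the Vietoris topology.
Every disconnected~$A$ belongs to some~$O(\calV)$: partition $A$ into two
non-empty compact sets, give these disjoint neighbourhoods, and cover each,
within its neighbourhood, by finitely many rectangles with sides in~$\calB$.
As $\calA$ is compact it is covered by finitely many sets
$O(\calV_1)$, \dots, $O(\calV_k)$.
The family $\calV_1\cup\dots\cup\calV_k$ is as required.
\end{proof}

\section{Reflections}
\label{sec.reflect}

Let $X$ be a continuum, let $M$ be any countable elementary substructure
of~$H(\theta)$ that contains~$X$, and put $L=M\cap2^X$.
By elementarity $L$ is a normal sublattice of~$2^X$.
Hence $wL$ is a Hausdorff continuous image of~$X$ with a countable base, and so
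a metrizable continuum.
Here is the result to be proved.

\begin{theorem}[\cite{BHHS}]\label{thm.main}
The continuum $wL$ is chainable if and only if $X$ is.
For each of the six kinds of span, $wL$ has span zero if and only if $X$ does.
\end{theorem}

We write $q:X\to wL$ for the quotient map and $Q$ for $q\times q$.
For a family~$\calU$ of subsets of~$wL$ we put
$\calU^*=\{q^{-1}[U]:U\in\calU\}$; note that $D(\calU^*)=Q^{-1}[D(\calU)]$.

\subsection{Cozero sets}

The cozero sets of~$X$ are the sets $\{f\neq0\}$ with $f:X\to\mathbb{R}$
continuous; they form a base that is closed under finite unions.
The following lemma (compare~\cite{Bandlow,Eisworth}) is all we need to know
about~$wL$.

\begin{lemma}\label{lemma.base}
There is a base $\calB$ for $wL$ such that the finite families of cozero sets
of~$X$ that belong to~$M$ are exactly the families~$\calU^*$ with
$\calU\subseteq\calB$ finite.
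\end{lemma}

\begin{proof}
Let $\calB=\{q[U]:U\in M\text{ is a cozero set of }X\}$.

Every continuous $f:X\to\mathbb{R}$ in~$M$ is constant on the fibres of~$q$.
Indeed, if $f(x)<r<s<f(y)$ with $r$ and~$s$ rational then $\{f\le r\}\in q(x)$
and $\{f\ge s\}\in q(y)$ are disjoint, so $q(x)\neq q(y)$.
By elementarity every cozero set $U\in M$ is the cozero set of such an~$f$.
Therefore $U=q^{-1}\bigl[q[U]\bigr]$, and $q[U]=wL\setminus q[X\setminus U]$ is
open.
This gives the statement about finite families.

To see that $\calB$ is a base let $p\in wL$ and $F\in L\setminus p$, and take
$G\in p$ disjoint from~$F$.
By Urysohn's lemma and elementarity some continuous $f\in M$ is $0$ on~$G$ and
$1$ on~$F$.
Let $U=\{f<\frac12\}$, a cozero set in~$M$.
If $x\notin U$ then $\{f\ge\frac12\}\in q(x)$, so $G\notin q(x)$; as $q$ is
onto this shows that $p\in q[U]$.
If $x\in U$ then $\{f\le\frac12\}\in q(x)$, so $F\notin q(x)$.
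Thus $p\in q[U]\subseteq\{p':F\notin p'\}$.
\end{proof}

In the rest of this section $\calU$ and $\calV$ denote finite subfamilies
of~$\calB$.
Each of the four implications uses elementarity in the same way: \emph{if some
finite family of cozero sets has a property with parameters in~$M$, then so
does a family of the form~$\calU^*$}.

\subsection{Chainability}

The arguments in this subsection and the next are essentially those
of~\cite{vdS} and~\cite{BHHS}, phrased by means of Lemma~\ref{lemma.base}.

\begin{proposition}[{\cite[Sections~7.2 and~7.3]{vdS}}]\label{prop.chain}
$X$ is chainable if and only if $wL$ is.
\end{proposition}

\begin{proof}
Let $X$ be chainable.
It suffices to refine every finite cover $\calU\subseteq\calB$ of~$wL$ by a
chain cover.
Take a chain cover $\langle V_i:i<n\rangle$ of~$X$ that refines~$\calU^*$.
Choose finitely many cozero sets that cover~$X$, each inside some~$V_i$, and
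include among them a non-empty subset of each $V_i\cap V_{i+1}$.
Replacing every $V_i$ by the union of the chosen sets that it contains gives a
chain cover by cozero sets that refines~$\calU^*$.
As $\calU^*\in M$, there is such a cover of the form~$\calV^*$.
Because $q$ is onto, $\calV$ is a chain cover of~$wL$ that refines~$\calU$.

If $X$ is not chainable then some finite cover by cozero sets is refined by no
chain cover, and by elementarity there is such a cover of the form~$\calU^*$.
Then $\calU$ covers~$wL$, and no chain cover refines it, for the preimage of
one would be a chain cover that refines~$\calU^*$.
\end{proof}

\subsection{Reflecting non-zero span}

Here we take an image under~$Q$.

\begin{proposition}[{\cite[Section~7.4]{vdS}}]\label{prop.nonzero}
If $X$ does not have span zero then neither does~$wL$.
\end{proposition}

\begin{proof}
By~(a), applied to the base of cozero sets, and elementarity there is a cover
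of~$X$ of the form~$\calU^*$ such that $D(\calU^*)$ contains an admissible
continuum~$A$.
By~(b) the continuum $Q[A]$ is admissible.
It lies in~$D(\calU)$, which misses the diagonal because $\calU$ covers~$wL$.
\end{proof}

\subsection{Reflecting span zero}

For the last implication we take a preimage.

\begin{proposition}\label{prop.zero}
If $X$ has span zero then so does~$wL$.
\end{proposition}

\begin{proof}
Let $Z$ be a closed admissible subset of $wL\times wL$ that misses the
diagonal; we show that $Z$ is disconnected.
By~(a) there is a finite cover $\calU\subseteq\calB$ of~$wL$ with
$Z\subseteq D(\calU)$.
Let $\calA$ be the family of closed admissible subsets of~$D(\calU^*)$.
It belongs to~$M$ because $\calU^*$ does, it is closed by
Lemma~\ref{lemma.closed}, and it has no connected members because $X$ has span
zero.

By Lemma~\ref{lemma.split} some finite family of cozero sets splits every
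member of~$\calA$, and by elementarity there is such a family of the
form~$\calV^*$.
By~(b) we have $Q^{-1}[Z]\in\calA$, so $\calV^*$ splits~$Q^{-1}[Z]$.
The two sets that witness this are $Q^{-1}[G]$ and $Q^{-1}[H]$, where $G$
and~$H$ are unions of rectangles with sides in~$\calV$.
Since $Q$ is onto, the open sets $G$ and~$H$ are disjoint, they cover~$Z$, and
both meet~$Z$.
\end{proof}

Propositions~\ref{prop.chain}, \ref{prop.nonzero} and~\ref{prop.zero} together
prove Theorem~\ref{thm.main}.

\section{Remarks and Answers}
\label{sec.remarks}

\subsection{Lifting continua}

Question~3.1 of~\cite{BHHS} asks for an elementary construction of the lifted
continuum used there.
We had no need for that continuum, but one more appeal to compactness
produces it.

\begin{proposition}
Every admissible continuum $Z\subseteq wL\times wL$ is the image under~$Q$ of
an admissible continuum $Z'\subseteq X\times X$.
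\end{proposition}

\begin{proof}
Let $\mathfrak{F}$ consist of the closed subsets of $\exp(X\times X)$ that
belong to~$M$ and have $Q^{-1}[Z]$ as an element; it is closed under finite
intersections.
Every $\calA\in\mathfrak{F}$ has a connected member, since otherwise the second
paragraph of the proof of Proposition~\ref{prop.zero} would disconnect~$Z$.
The continua form a closed subset of $\exp(X\times X)$, namely the complement
of the union of the sets~$O(\calV)$ from the proof of Lemma~\ref{lemma.split}.
So by compactness there is a continuum $Z'\in\bigcap\mathfrak{F}$.
It is admissible because the family of all closed admissible sets is
in~$\mathfrak{F}$.

Let $R$ be a rectangle with sides in the base~$\calB$ of
Lemma~\ref{lemma.base}, so that $Q^{-1}[R]\in M$.
If $R$ misses~$Z$ then $\{A:A\cap Q^{-1}[R]=\emptyset\}\in\mathfrak{F}$, so $R$
misses~$Q[Z']$.
If $R$ meets~$Z$ then $\{A:A\cap\cl Q^{-1}[R]\neq\emptyset\}\in\mathfrak{F}$,
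so $\cl R$ meets~$Q[Z']$.
As $Z$ and $Q[Z']$ are closed in the regular space $wL\times wL$, they are
equal.
\end{proof}

\subsection{Base-independence}

Question~3.2 of~\cite{BHHS}, which goes back to \cite[Section~6]{HvdS}, asks
whether span zero can be recognized in an arbitrary lattice base, as
chainability can.
The answer is yes.

\begin{proposition}
Let $\calB$ be any base for a continuum~$X$.
Then $X$ has span zero if and only if for every finite cover
$\calU\subseteq\calB$ there is a finite $\calV\subseteq\calB$ such that
\begin{equation}
\calV\text{ splits every admissible subset of }D(\calU),
\text{ closed or not.}\tag{$\dagger$}
\end{equation}
\end{proposition}

\begin{proof}
Sufficiency follows from~(a).
For necessity, Lemmas~\ref{lemma.closed} and~\ref{lemma.split} give a
family~$\calV$ that splits all closed admissible subsets of~$D(\calU)$.
If $A\subseteq D(\calU)$ is admissible then so is $\cl A\subseteq D(\calU)$,
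because $\pi_1$, $\pi_2$ and~$\tau$ commute with closure; and open sets that
split~$\cl A$ also split~$A$.
\end{proof}

Condition~$(\dagger)$ does not mention the topology.
Its truth is unchanged when $\calU$ and~$\calV$ are pulled back along a
surjection~$q$ of sets: this follows from~(b) and the fact that $\calV^*$
splits~$A$ exactly when $\calV$ splits $(q\times q)[A]$.
Apply this to the map of~$X$ onto the finite set of atoms of the Boolean algebra
generated by $\calU\cup\calV$.
We see that $(\dagger)$ depends only on which Boolean combinations of the
members of $\calU$ and~$\calV$ are empty, that is, on which intersections of
these sets are contained in which unions.

So, if $\calB$ is a lattice that contains $\emptyset$ and~$X$, then for families
with $m$ and~$n$ members $(\dagger)$ is expressed by a quantifier-free lattice
formula~$\varphi_{m,n}$ that depends on neither $X$ nor~$\calB$.
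Hence $X$ has span zero if and only if $\calB$ satisfies the infinitary sentence
$$
\bigwedge_m\forall u_1\dots u_m
\Bigl(u_1\cup\dots\cup u_m=1\rightarrow
      \bigvee_n\exists v_1\dots v_n\,\varphi_{m,n}(\bar u,\bar v)\Bigr).
$$
Taking complements gives the corresponding criterion for lattice bases for the
closed sets.

\end{document}
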